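\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\matr}[1]{\bm{\mathsf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fs}{f_{\mathrm{s}}}
\newcommand{\Ts}{T_{\mathrm{s}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Hb}{\bar{\mat{H}}}
\newcommand{\Gb}{\bar{\mat{\Gamma}}}
\newcommand{\Lam}{\mat{\Lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Task-Based Analog-to-Digital Converters\\ Without the White-Noise Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

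\begin{abstract}
A task-based analog-to-digital converter (ADC) filters, samples, and quantizes a multivariate signal so that a linear function of it can be estimated digitally. The known optimal design treats the quantization error as white noise, which is justified by dither and the absence of overload, and it leaves the ADC parameters to a numerical search. In this work, we analyze the actual quantizers for Gaussian inputs with arbitrary spectral densities. We prove that the mean squared error (MSE) of linear recovery is never below a water-filling expression that involves a single constant of the quantizer. The bound holds for every symmetric quantizer whose inputs have equal variances, and without this restriction for comparators and for moderately overloaded dithered uniform ADCs. It is tight within an explicit factor for each ADC configuration, and exactly tight for frequency-flat tasks. For the recovery of a task process, we obtain the exact infimum of the MSE under a bit rate budget, jointly over the filters, the number of ADCs, the sampling rate, and the quantizer. We show that this formula fails by an unbounded factor if undithered multi-bit ADCs may have arbitrary gains. At low rates, comparators with linear recovery are optimal to first order among all thresholds, gains, resolutions, and nonlinear decoders.
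\end{abstract}

\section{Introduction}\label{sec:intro}
Analog-to-digital converters (ADCs) are often used to extract a specific quantity from a signal, such as a set of matched filter outputs in a multi-antenna receiver. When the bit rate of the converters is limited, the analog filter in front of them should be designed for this task. The quality of such a design depends on how accurately it accounts for quantization.

Task-based quantization of vectors with scalar ADCs was introduced in \cite{SER19}. The work \cite{NSDEF21} added sampling and derived the analog filter which minimizes the mean squared error (MSE) for $K$ ADCs with sampling rate $\fs$ and $b$ bits per sample. Its main result \cite[Th.~1]{NSDEF21} is a water-filling formula for bandlimited inputs and dithered quantizers that never overload. The error of such quantizers is white, as in the classical model for pre- and postfiltering \cite{TV97}. However, Gaussian inputs overload every finite quantizer with positive probability, and dither increases the error. Moreover, the choice of $(K,\fs,b)$ under a rate budget was treated in \cite{NSDEF21} by a grid search, and a theory for task processes was left open. The recovery of a scalar process with one ADC was subsequently solved in \cite{NSDEF22}, under the same noise model.

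Exact results for scalar quantizers are available for memoryless systems under structural restrictions. The work \cite{BZEE23} optimized the combiner in front of Lloyd--Max quantizers among those combiners which decorrelate the quantizer inputs, and conjectured that this restriction causes a loss. Closest to our analysis is the study of two-layer autoencoders in \cite{SKHM23}. It gives an asymptotically tight bound for odd nonlinearities and white Gaussian vectors. For a general covariance, it gives a water-filling bound under weight tying, i.e., when the decoder is tied to the transpose of the encoder. Finally, the limits of sampling followed by vector quantization were found in \cite{KEG18}, but these do not describe what scalar ADCs can achieve.

In this work, we keep the architecture of \cite{NSDEF21}, take the input to be Gaussian, and use the true quantizer mapping. The quantization error is then correlated across time and across ADCs, and its spectrum depends nonlinearly on the analog filter. One might hope to shape this spectrum so that the digital filter removes the error. Our main finding is that, for symmetric quantizers with equally loaded inputs, no such shaping improves on white noise of the same power. We obtain the following results:
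\emph{i}) a counterpart of \cite[Th.~1]{NSDEF21} which needs neither a band limit nor dither and accounts for overload (Theorem~\ref{th:fixed});
\emph{ii}) the exact infimum of the MSE for a task process under a bit rate budget (Theorem~\ref{th:rate});
\emph{iii}) a bound for arbitrary thresholds, gains, and decoders, which is tight at low rates (Theorem~\ref{th:low}); and
\emph{iv}) a counterexample which shows that the conditions on the gains in the first two results cannot be dropped altogether (Proposition~\ref{prop:gains}).

Section~\ref{sec:model} describes the system, and Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:num} evaluates them for an example, and Section~\ref{sec:concl} concludes. The proofs are collected in the appendix.

We write random quantities in sans-serif and vectors and matrices in boldface. The Frobenius norm, the nuclear norm (the sum of the singular values), and the entrywise product are $\|\cdot\|_{\mathrm F}$, $\|\cdot\|_*$, and $\circ$, and $\preceq$ is the positive semidefinite order. Furthermore, $(x)^+=\max(x,0)$, $j$ is the imaginary unit, $\g$ is a standard Gaussian variable with density $\phi$, and $h_p$ is the orthonormal Hermite polynomial of degree $p$. Statements about functions of frequency hold almost everywhere.

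\section{System Model}\label{sec:model}
The system consists of an analog filter, $K$ uniform samplers, $K$ identical scalar quantizers, and a linear digital filter. We describe the signals in Subsection~\ref{sec:signal}, the ADCs in Subsections~\ref{sec:sampling} and \ref{sec:quant}, and the design problem in Subsection~\ref{sec:problem}.

\subsection{Signal Model}\label{sec:signal}
The input $\matr{x}(t)\in\R^M$ is a zero-mean stationary Gaussian process with power spectral density (PSD) $\mat{C}_{\matr{x}}(f)$, which need not be bandlimited. Let $\mat{L}(f)\triangleq\mat{C}_{\matr{x}}^{1/2}(f)$. As in \cite{NSDEF21}, the conditional mean of the task given the input is the output $\tilde{\matr{s}}(t)=(\mat{\Gamma}*\matr{x})(t)\in\R^N$ of a known filter, and errors are measured relative to this output. Its power is
\[
P\triangleq\int_{\R}\|\mat{\Gamma}(f)\mat{L}(f)\|_{\mathrm F}^2\dd f\in(0,\infty).
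\]
With $\Ts=1/\fs$, we consider two kinds of tasks, each a random element $\tilde{\matr{s}}$ of a Hilbert space $\mathcal{E}$:
\begin{itemize}
\item The \emph{task vector} of \cite{NSDEF21} is $\tilde{\matr{s}}=\tilde{\matr{s}}(0)$, with $\mathcal{E}=\R^N$.
\item The \emph{task process} is $\tilde{\matr{s}}=(\tilde{\matr{s}}(t))_{0\le t<\Ts}$, with $\|\tilde{\matr{s}}\|^2=\frac{1}{\Ts}\int_0^{\Ts}\|\tilde{\matr{s}}(t)\|^2\dd t$. The same recovery is used in every sampling period, so the MSE in this norm is the time-averaged MSE.
\end{itemize}

\subsection{Joint Sampling Operation}\label{sec:sampling}
The analog filter is a measurable $\mat{H}(f)\in\mathbb{C}^{K\times M}$ with $\mat{H}(-f)=\mat{H}^*(f)$ and finite output power. We allow $K>M$. The samples are $\matr{y}[n]=(\mat{H}*\matr{x})(n\Ts)$, and $\alpha_k$ is the standard deviation of $\mathsf{y}_k[n]$. We assume $\alpha_k>0$, since a channel without input can be removed.

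Let $\B\triangleq[-\fs/2,\fs/2]$ and $f_m\triangleq f+m\fs$. For $f\in\B$, we collect the aliases of the filter in the block row
\begin{equation}\label{eq:Hbar}
\Hb(f)\triangleq\big[\diag(\alpha_k)^{-1}\mat{H}(f_m)\mat{L}(f_m)\big]_{m\in\mathbb{Z}}.
\end{equation}
The normalized samples $\g_k[n]=\mathsf{y}_k[n]/\alpha_k$ have PSD $\mat{S}(f)=\Hb(f)\Hb^H(f)$ and autocorrelation $\mat{R}[l]=\int_\B\mat{S}(f)e^{j2\pi fl\Ts}\dd f$. Likewise, $\Gb(f)$ denotes the Hilbert--Schmidt operator which maps $(\mat{a}_m)\in\ell^2(\mathbb{Z};\mathbb{C}^M)$ to
\begin{equation}\label{eq:Gbar}
\sum_{m\in\mathbb{Z}}\mat{\Gamma}(f_m)\mat{L}(f_m)\mat{a}_m\,e^{j2\pi f_mt}.
\end{equation}
This expression is evaluated at $t=0$ for the task vector, and is regarded as a function of $t\in[0,\Ts)$ for the task process. We denote the singular values of $\Gb(f)$, padded with zeros, by $\sigma_1(f)\ge\sigma_2(f)\ge\cdots$. For the task process, the exponentials in \eqref{eq:Gbar} are orthonormal, so these are the singular values of all the matrices $\mat{\Gamma}(f_m)\mat{L}(f_m)$ taken together. In both cases, $P=\int_\B\sum_i\sigma_i^2(f)\dd f$.

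\subsection{Quantization Operation}\label{sec:quant}
\subsubsection{Symmetric Quantizers}
The ADC outputs are $\mathsf{z}_k[n]=q(\mathsf{y}_k[n]+\mathsf{w}_k[n])$. The function $q$ is nondecreasing, nonconstant, odd except at its thresholds, and takes at most $2^b$ values. The dither variables $\mathsf{w}_k[n]$ are independent copies of a symmetric variable $\mathsf{w}$ and are independent of the input. The choice $\mathsf{w}=0$ gives an undithered ADC. Let $\mu(y)$ and $v(y)$ be the mean and the variance of $q(y+\mathsf{w})$, and for $a>0$ set
\[
c_p(a)\triangleq\E\{\mu(a\g)h_p(\g)\},\qquad \bar v(a)\triangleq\E\{v(a\g)\}.
\]
Since $\mu$ is odd, $c_p(a)=0$ for even $p$. All sums over $p$ below run over $p=3,5,7,\ldots$.

\subsubsection{Dynamic Range}
The loading of the quantizer is specified by a nominal input level $\alpha>0$. We write $\mathsf{y}=\alpha\g$, $\mathsf{z}=q(\mathsf{y}+\mathsf{w})$, $c_p=c_p(\alpha)$, and $\bar v=\bar v(\alpha)$. An analog filter is called \emph{admissible} in each of the following cases:
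\begin{itemize}
\item[(A1)] The quantizer and the dither are arbitrary, and $\alpha_k=\alpha$ for all $k$.
\item[(A2)] The ADCs are comparators, i.e., $q=\sign$ and $\mathsf{w}=0$, and the $\alpha_k$ are arbitrary.
\item[(A3)] The ADCs are those of \cite{NSDEF21}: $q$ is the uniform mid-rise quantizer with range $[-\gamma,\gamma]$ and step $\Delta=2\gamma/2^b$, and $\mathsf{w}$ is triangular on $[-\Delta,\Delta]$. The $\alpha_k\le\alpha$ are arbitrary, and $\E\{\mathsf{y}\mathsf{z}\}\le\E\{\mathsf{z}^2\}$.
\end{itemize}
Case (A1) describes automatic gain control in each channel. Case (A3) covers every filter under the dynamic range rule $\gamma^2=\eta^2(\max_k\alpha_k^2+\Delta^2/6)$ of \cite{NSDEF21}, provided that $\eta$ is not too small. Specifically, we show in Appendix~\ref{app:prop} that its last condition follows from
\begin{equation}\label{eq:overload}
4\gamma\,\E\{(|\mathsf{y}|-\gamma+\Delta)^+\}\le\Delta^2 .
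\end{equation}
This replaces the assumption of zero overload. Evaluating \eqref{eq:overload} shows, for instance, that the choice $\eta=0.25b+1.75$ of \cite{NSDEF21} satisfies it for $b\le8$.

\subsubsection{Exact Quantizer Model}
Let $\Lam_p=\diag(c_p(\alpha_k))$ for odd $p\geq 1$, and let $\Lam_0=\diag(\bar v(\alpha_k)^{1/2})$. Let $\mat{S}_p(f)$ be the PSD whose autocorrelation is the entrywise power $\mat{R}[l]^{\circ p}$. For standard jointly Gaussian variables $\g,\g'$ with correlation $r$, the expectation $\E\{h_p(\g)h_{p'}(\g')\}$ is $r^p$ if $p=p'$ and zero otherwise. Moreover, the variables $\mathsf{z}_k[n]-\mu(\mathsf{y}_k[n])$ are independent and centered given the input. This yields the Bussgang decomposition \cite{Bus52}
\begin{equation}\label{eq:bussgang}
\matr{z}[n]=\Lam_1\matr{g}[n]+\matr{e}[n],\qquad
\mat{S}_{\matr{e}}(f)=\Ts\Lam_0^2+\sum_p\Lam_p\mat{S}_p(f)\Lam_p,
\end{equation}
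where the error $\matr{e}[n]$ is uncorrelated with the input and has PSD $\mat{S}_{\matr{e}}$. Our results depend on the quantizer only through
\begin{equation}\label{eq:nu}
\nu\triangleq\frac{\E\{\mathsf{z}^2\}}{c_1^2}-1=\frac{\bar v+\sum_pc_p^2}{c_1^2}>0,\qquad
\vartheta\triangleq\frac{\sum_pc_p^2}{\nu c_1^2}\in[0,1].
\end{equation}
Here, $\nu$ is the error-to-signal ratio of one ADC, including overload, and $\vartheta$ is the fraction of the error which can be colored.

\subsection{Problem Formulation}\label{sec:problem}
A \emph{linear recovery} is a finite sum $\hat{\matr{s}}=\sum_n\mat{G}[n]\matr{z}[-n]$ with linear maps $\mat{G}[n]\colon\R^K\to\mathcal{E}$, or a mean-square limit of such sums. Its frequency response is $\mat{G}(f)=\sum_n\mat{G}[n]e^{-j2\pi fn\Ts}$. For given ADCs, we seek
\[
\mathrm{MSE}^{\mathrm o}(K,\fs)\triangleq\inf\E\{\|\tilde{\matr{s}}-\hat{\matr{s}}\|^2\},
\]
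where the infimum is over admissible analog filters and linear recoveries.

Under a bit rate budget $R>0$, the problem is degenerate for the task vector: letting $b\to\infty$ and $\fs\to0$ drives the MSE to zero. We therefore pose it for the task process, and define
\begin{equation}\label{eq:budget}
D^{\mathrm o}(R)\triangleq\inf\{\mathrm{MSE}^{\mathrm o}(K,\fs):K\fs b\le R\},
\end{equation}
where $K$, $\fs$, $b$, the quantizer, the dither, and the level $\alpha$ are all free.

\section{MSE-Minimizing Task-Based ADCs}\label{sec:main}
Subsection~\ref{sec:results} treats a fixed ADC configuration and then the rate budget. Subsection~\ref{sec:guide} draws consequences for system design. Subsection~\ref{sec:asym} examines systems which are not admissible, and Subsection~\ref{sec:disc} discusses the scope of the results.

\subsection{Main Results}\label{sec:results}
We first bound the MSE of a given system in terms of its end-to-end linear response alone.

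\begin{proposition}\label{prop:noise}
For an admissible analog filter and a digital filter with finitely many taps, let $\mat{T}(f)=\mat{G}(f)\Lam_1\Hb(f)$. Then, for both kinds of tasks,
\begin{equation}\label{eq:noise}
\E\{\|\tilde{\matr{s}}-\hat{\matr{s}}\|^2\}\ge\int_\B\|\Gb(f)-\mat{T}(f)\|_{\mathrm F}^2\dd f+\frac{\nu}{K\fs}\Big(\int_\B\|\mat{T}(f)\|_*\dd f\Big)^2 .
\end{equation}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:prop}.\end{IEEEproof}

\smallskip
The spectrum of the quantization error no longer appears in \eqref{eq:noise}, so the right-hand side can be minimized explicitly. Let $\lambda>0$ be the unique solution of
\begin{equation}\label{eq:level}
K\fs\lambda=\nu\int_\B\sum_{i=1}^K(\sigma_i(f)-\lambda)^+\dd f,
\end{equation}
set $\xi_i(f)=(\sigma_i(f)-\lambda)^+$, and define
\begin{equation}\label{eq:W}
W_\nu(K,\fs)\triangleq P-\int_\B\sum_{i=1}^K\sigma_i(f)\xi_i(f)\dd f .
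\end{equation}
We measure how much $\sum_i\xi_i(f)$ varies with frequency by the finite number $\varepsilon$ given by
\begin{equation}\label{eq:eps}
A\triangleq\int_\B\sum_{i=1}^K\xi_i(f)\dd f,\qquad
r[l]\triangleq\frac1A\int_\B\sum_{i=1}^K\xi_i(f)e^{j2\pi fl\Ts}\dd f,\qquad
\varepsilon\triangleq\sum_{l\ne0}r[l]^4 .
\end{equation}

\begin{theorem}\label{th:fixed}
For both kinds of tasks, every $K$ and $\fs$, and each of the cases (A1)--(A3),
\begin{equation}\label{eq:main}
W_\nu(K,\fs)\le\mathrm{MSE}^{\mathrm o}(K,\fs)\le(1+\vartheta\varepsilon)\,W_\nu(K,\fs).
\end{equation}
The upper bound is met, as $\omega\to\infty$, by the filters with $\alpha_k=\alpha$ which are given for $0<f<\fs/2$ by
\begin{equation}\label{eq:filters}
\Hb(f)=\sqrt{\tfrac{K}{A}}\;\mat{\Theta}(f)\,\mat{\Xi}^{1/2}(f)\,\mat{V}^H(f),\qquad
\mat{G}(f)=\tfrac{1}{c_1}\sqrt{\tfrac{A}{K}}\;\mat{U}(f)\,\mat{\Xi}^{1/2}(f)\,\mat{\Theta}^H(f).
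\end{equation}
Their factors are as follows:
\begin{itemize}
\item $\mat{U}(f)$ and $\mat{V}(f)$ contain the first $K$ left and right singular vectors of $\Gb(f)$, with zero columns for vanishing singular values.
\item $\mat{\Xi}(f)=\diag(\xi_1(f),\ldots,\xi_K(f))$.
\item $\mat{\Theta}(f)=\diag(e^{j\omega kf^2})_{k=1}^K\,\mat{F}$, where $\mat{F}$ is the unitary $K$-point discrete Fourier transform matrix.
\end{itemize}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:fixed}.\end{IEEEproof}

\smallskip
The matrix $\mat{F}$ gives all ADC inputs the same PSD. The all-pass filters then spread each cross-correlation over many lags. This leaves the linear response unchanged, but it decorrelates the errors of different ADCs, which depend on third and higher powers of the correlations. Only the temporal correlation $r[l]$ within each ADC remains.

\begin{corollary}\label{cor:flat}
If $\sum_{i\le K}\xi_i(f)$ is constant on $\B$, then $\mathrm{MSE}^{\mathrm o}(K,\fs)=W_\nu(K,\fs)$. In particular, this holds for every $K$ if $\mat{\Gamma}(f)\mat{L}(f)$ is constant on $\B$ and zero elsewhere.
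\end{corollary}
\begin{IEEEproof}In this case $r[l]=0$ for $l\neq0$, so $\varepsilon=0$.\end{IEEEproof}

\smallskip
Corollary~\ref{cor:flat} includes the matched filtering example of \cite{NSDEF21} at the Nyquist rate. If one instead postulates white errors of variance $\Delta^2/4$, the proof of Theorem~\ref{th:fixed} applies with $c_1(a)=a$ and $\vartheta=0$, and it uses only second moments of the input. Then $\nu=\eta^2/(2^{2b}-2\eta^2/3)$, and \eqref{eq:main} becomes the MSE formula of \cite[Th.~1]{NSDEF21} with $\zeta=1/\lambda$, now without a band limit.

Next, we turn to the rate budget, where the factor $1+\vartheta\varepsilon$ disappears for every spectrum. Let $\varsigma(f,n)$ be the $n$th singular value of $\mat{\Gamma}(f)\mat{L}(f)$. We view it as a function on $\Omega=\R\times\{1,\ldots,N\}$, equipped with the product of Lebesgue and counting measure, and denote its nonincreasing rearrangement by $\sigma_*(u)$, $u>0$. For a total sampling rate $\rho>0$, define
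\begin{equation}\label{eq:D}
D_\nu(\rho)\triangleq P-\int_0^\rho\sigma_*(u)\,(\sigma_*(u)-\lambda)^+\dd u,
\qquad\text{where}\quad\rho\lambda=\nu\int_0^\rho(\sigma_*(u)-\lambda)^+\dd u .
\end{equation}
Let $d_b$ be the MSE of the optimal $2^b$-level quantizer for $\g$, i.e., the Lloyd--Max quantizer \cite{Max60}, and let $\nu_b\triangleq d_b/(1-d_b)$. In particular, $\nu_1=\pi/2-1$.

\begin{theorem}\label{th:rate}
For the task process and each of the cases (A1)--(A3),
\begin{equation}\label{eq:rho}
\inf_{K\fs\le\rho}\mathrm{MSE}^{\mathrm o}(K,\fs)=\lim_{K\to\infty}\mathrm{MSE}^{\mathrm o}(K,\rho/K)=D_\nu(\rho).
\end{equation}
Furthermore, for every $R>0$,
\begin{equation}\label{eq:DR}
D^{\mathrm o}(R)=\min_{b\ge1}D_{\nu_b}(R/b),
\end{equation}
and this value is approached by undithered Lloyd--Max quantizers.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:rate}.\end{IEEEproof}

\smallskip
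If a particular admissible ADC is prescribed for each $b$, such as the one in (A3), then \eqref{eq:rho} shows that \eqref{eq:DR} holds with its value of $\nu$ in place of $\nu_b$.

\subsection{Practical Design Guidelines}\label{sec:guide}
By Theorem~\ref{th:rate}, the quantizer can be chosen without knowledge of the task once $b$ is fixed, and dither is not needed. The limit $K\to\infty$ concerns the number of analog branches. Since delays can be absorbed into $\mat{H}$, the branches may share one ADC of rate $K\fs$ through a commutator.

The next corollary compares the optimal filter with the design of \cite{BZEE23}, which gives each of the $K$ strongest modes its own ADC.

\begin{corollary}\label{cor:decor}
It holds that
\begin{equation}\label{eq:decor}
W_\nu(K,\fs)\le P-\frac{1}{1+\nu}\int_\B\sum_{i=1}^K\sigma_i^2(f)\dd f,
\end{equation}
with equality if and only if $\sigma_1,\ldots,\sigma_K$ all equal the same constant on $\B$.
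\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

\smallskip
For a frequency-flat task at the Nyquist rate and $\nu=\nu_b$, the right-hand side of \eqref{eq:decor} is the MSE of \cite[Th.~1]{BZEE23}, while the left-hand side is the optimum by Corollary~\ref{cor:flat}. Hence, once the combiner may have memory, that design is strictly suboptimal unless the $K$ strongest modes are equal.

\begin{corollary}\label{cor:onebit}
If $\sigma_{\max}\triangleq\sup_{u>0}\sigma_*(u)$ is finite, then $b=1$ is the unique minimizer in \eqref{eq:DR} for all sufficiently small $R$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

\smallskip
In the numerical study of \cite{NSDEF21}, one-bit ADCs were never optimal. Corollary~\ref{cor:onebit} shows that this observation does not carry over to undithered ADCs.

\subsection{Asymptotic Analysis}\label{sec:asym}
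We now ask whether \eqref{eq:DR} remains a lower bound for systems which are not admissible. As $R\to0$, it does to first order, even for nonlinear recovery.

\begin{theorem}\label{th:low}
Consider the task process with $\sigma_{\max}<\infty$ and any analog filter. Let the $k$th ADC partition $\R$ into at most $2^{b_k}$ arbitrary intervals, with or without dither, where $b_k\in\mathbb{N}$ and $\fs\sum_kb_k\le R$. Then every estimate $\hat{\matr{s}}$ which is a measurable function of the ADC outputs satisfies
\begin{equation}\label{eq:low}
\E\{\|\tilde{\matr{s}}-\hat{\matr{s}}\|^2\}\ge P-\tfrac{2}{\pi}\sigma_{\max}^2R .
\end{equation}
Comparators with linear recovery approach $D_{\nu_1}(R)\le P-\frac2\pi\int_0^R\sigma_*^2(u)\dd u$. Hence, they are optimal up to $o(R)$ as $R\to0$, and exactly optimal whenever $\sigma_*$ is constant on $(0,R)$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:low}.\end{IEEEproof}

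\smallskip
For a frequency-flat task, the last condition holds up to one bit per Nyquist interval. At general rates the answer is negative, because undithered ADCs with different gains can act together as one finer quantizer.

\begin{proposition}\label{prop:gains}
Consider identical undithered uniform mid-rise quantizers, unrestricted levels $\alpha_k$, and linear recovery.
\begin{itemize}
\item[i)] Let $b\ge2$, and let $\tilde{\mathsf{s}}(t)=\mathsf{x}(t)$ be scalar with $P=1$ and a flat PSD supported on $\B$. Then an MSE of $O(K^{-2}\ln K)$ is achievable, whereas $W_\nu(K,\fs)=\nu/(\nu+K)$.
\item[ii)] For every $\delta>0$, there are a scalar task process, a budget $R$, and such a system with $K\fs b\le R$ whose MSE is below $\delta D^{\mathrm o}(R)$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:gains}.\end{IEEEproof}

\subsection{Discussion}\label{sec:disc}
The water-filling allocation in \eqref{eq:W} is the one obtained for white errors in \cite{SER19,NSDEF21,NSDEF22}, and the selection of the strongest aliases goes back at least to \cite{KEG18}. Our converse rests on Lemma~\ref{lem:key} in the appendix. For constant matrices, that lemma is equivalent to the inequality behind the white-source bound of \cite[Sec.~4]{SKHM23}, from which we take the idea of splitting an odd entrywise power into a first power and two equal factors. We extend it to stationary processes and state it in the nuclear norm, a form which is independent of the task. For constant filters, Theorem~\ref{th:fixed} thus also gives a general-covariance bound without the weight tying of \cite[Sec.~5]{SKHM23}. Achievability in \cite{SKHM23} uses random rotations of growing dimension, whereas \eqref{eq:filters} works for fixed $K$. Dispersive filters were placed before a quantizer in \cite{PZ92} in order to make its input Gaussian. The bit-by-bit argument for Theorem~\ref{th:low} parallels the bound for one-bit mean estimation in \cite{KD19}.

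Symmetry of the quantizer is needed in Theorem~\ref{th:fixed}. Two comparators with the common threshold $0.6$ and inputs $\g$ and $-\g$ form a three-level quantizer. Its MSE is $1-2\phi(0.6)^2/\Pr\{\g>0.6\}\approx0.190$, which is below $\nu_1/(\nu_1+2)\approx0.222$.

Some cases are not settled. For fixed $(K,\fs)$ with $\vartheta\varepsilon>0$, we determine the MSE only within the factor in \eqref{eq:main}. The same applies to the rate budget if the number of analog branches is capped, as by the constraint $K\le M$ in \cite{NSDEF21}. For unequal gains outside (A2) and (A3), and for unequal resolutions, we identify the optimum only in the regime of Theorem~\ref{th:low}. Finally, as in \cite{NSDEF21}, the filters are noncausal and of unrestricted order.

\section{Numerical Results}\label{sec:num}
We evaluate the closed-form expressions for a frequency-flat task with Nyquist rate $f_{\mathrm{nyq}}$ and four modes whose singular values are in the ratio $8:4:2:1$. The values of $d_b$ are taken from \cite{Max60}.

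Table~\ref{tab:fixed} fixes $K=4$ and $\fs=f_{\mathrm{nyq}}$. The last two rows use the same Lloyd--Max quantizers, so the reduction of about one third between them is due to the filters alone. Table~\ref{tab:rate} solves the rate budget problem. By Theorem~\ref{th:low}, its first entry cannot be improved by other thresholds, gains, or decoders.

\begin{table}[ht]
\centering
\caption{Normalized MSE for $K=4$ at the Nyquist rate}\label{tab:fixed}
\begin{tabular}{lcccc}
\hline
 & $b=1$ & $b=2$ & $b=3$ & $b=4$\\ \hline
Dithered uniform ADCs, formula of \cite{NSDEF21}, $\eta=0.25b+1.75$ & 0.567 & 0.189 & 0.0626 & 0.0194\\
Decorrelated inputs \cite{BZEE23} & 0.363 & 0.117 & 0.0345 & 0.0095\\
Optimum, Corollary~\ref{cor:flat} & 0.242 & 0.078 & 0.0229 & 0.0063\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Solution of the rate budget problem}\label{tab:rate}
\begin{tabular}{lccccc}
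\hline
$R/f_{\mathrm{nyq}}$ & 1 & 2 & 4 & 8 & 16\\ \hline
Minimizing $b$ & 1 & 2 & 2 & 3 & 4\\
$D^{\mathrm o}(R)/P$ & 0.521 & 0.336 & 0.158 & 0.055 & 0.0063\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}
We analyzed task-based ADCs with Gaussian inputs without approximating the quantizers. For admissible systems, a water-filling formula with the true error-to-signal ratio of the ADC bounds the MSE from below. The bound is exact for frequency-flat tasks at the Nyquist rate, and it yields the exact distortion-rate function of every task process. Unrestricted gains can beat it with undithered multi-bit ADCs, while at low rates comparators with linear recovery are optimal to first order.

\appendices
\section{Proof of Proposition~\ref{prop:noise}}\label{app:prop}
Write $\rho=K\fs$. Since $\matr{e}[n]$ in \eqref{eq:bussgang} is uncorrelated with the input, the errors due to the linear part and to $\matr{e}[n]$ add. Folding the frequency axis onto $\B$ gives
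\begin{equation}\label{eq:split}
\E\{\|\tilde{\matr{s}}-\hat{\matr{s}}\|^2\}=\int_\B\|\Gb-\mat{T}\|_{\mathrm F}^2\dd f+\int_\B\tr(\mat{G}\mat{S}_{\matr{e}}\mat{G}^H)\dd f .
\end{equation}
The last integral equals $E_0+\sum_pE_p$, where
\[
E_0=\Ts\int_\B\|\mat{G}\Lam_0\|_{\mathrm F}^2\dd f,\qquad
E_p=\int_\B\tr(\mat{G}\Lam_p\mat{S}_p\Lam_p\mat{G}^H)\dd f .
\]
We first bound each Hermite order separately.

\begin{lemma}\label{lem:key}
For every analog filter, every digital filter with finitely many taps, and every odd $p\ge3$,
\[
\Big(\int_\B\|\mat{G}\Hb\|_*\dd f\Big)^2\le\rho\int_\B\tr(\mat{G}\mat{S}_p\mat{G}^H)\dd f .
\]
\end{lemma}
\begin{IEEEproof}
Let $p=2d+1$. For $\fs$-periodic integrable $K\times K$ matrix functions $\mat{X}$, define
\[
\Phi(\mat{X})(f)\triangleq\int_\B\mat{S}_d(f')\circ\mat{X}(f-f')\dd f' .
\]
This map preserves positive semidefiniteness by the Schur product theorem. The diagonal entries of $\mat{S}_d$ integrate to one, so $\Phi(\mat{I})=\mat{I}$. Comparing Fourier coefficients gives $\Phi(\Phi(\mat{S}))=\mat{S}_p$. Finally, $\mat{S}_d(-f)=\mat{S}_d^T(f)$ and Fubini's theorem imply $\int_\B\tr(\Phi(\mat{X})\mat{S})\dd f=\int_\B\tr(\mat{X}\Phi(\mat{S}))\dd f$ for bounded $\mat{X}$.

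Fix $\delta>0$, and let $\mat{Y}=\Phi(\mat{S})+\delta\mat{I}$ and $\mat{N}=\Phi(\mat{Y})=\mat{S}_p+\delta\mat{I}$. Both factors in
\[
\begin{bmatrix}\mat{S}_d&\mat{S}_d\\ \mat{S}_d&\mat{S}_d\end{bmatrix}(f')\;\circ\;
\begin{bmatrix}\mat{Y}&\mat{I}\\ \mat{I}&\mat{Y}^{-1}\end{bmatrix}(f-f')
\]
are positive semidefinite. Integrating over $f'$ and taking a Schur complement gives $\mat{N}^{-1}\preceq\Phi(\mat{Y}^{-1})$, which is an instance of Choi's inequality \cite{Choi74}. Therefore,
\begin{equation}\label{eq:trace}
\int_\B\tr(\mat{N}^{-1}\mat{S})\dd f\le\int_\B\tr(\Phi(\mat{Y}^{-1})\mat{S})\dd f=\int_\B\tr(\mat{Y}^{-1}\Phi(\mat{S}))\dd f\le\rho .
\end{equation}
At each frequency, $\|\mat{G}\Hb\|_*\le\|\mat{G}\mat{N}^{1/2}\|_{\mathrm F}\|\mat{N}^{-1/2}\Hb\|_{\mathrm F}$, and the square of the last factor is $\tr(\mat{N}^{-1}\mat{S})$. The Cauchy--Schwarz inequality and \eqref{eq:trace} give the claim with $\mat{N}$ in place of $\mat{S}_p$. Since $\mat{G}$ is bounded, we may let $\delta\to0$.
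\end{IEEEproof}

\smallskip
Next, we express the linear gains through the error coefficients. Let $\tau_p=c_p/(\nu c_1)$ and $\psi=\bar v^{1/2}/(\nu c_1)$, so that $\psi^2+\sum_p\tau_p^2=1/\nu$ by \eqref{eq:nu}. We claim that there are $\psi_k\in[0,\psi]$ with
\begin{equation}\label{eq:cert}
\Lam_1=\Lam_0\diag(\psi_k)+\sum_p\tau_p\Lam_p .
\end{equation}
Under (A1) and (A2), $c_p(\alpha_k)=c_p$ for all odd $p$ and $\bar v(\alpha_k)=\bar v$, so \eqref{eq:cert} holds with $\psi_k=\psi$ by \eqref{eq:nu}.

Under (A3), scale the amplitudes so that $\Delta=1$. For $|y|\le\gamma-1$ there is no overload, and triangular dither gives $\mu(y)=y$ and $v(y)=1/4$ \cite{GS93}. For $y=\gamma-1+u$ with $u\ge0$, the output is $\gamma-3/2$ with probability $((1-u)^+)^2/2$, and $\gamma-1/2$ otherwise. Hence,
\begin{equation}\label{eq:clip}
\mu(y)=\gamma-1+\chi(u),\qquad v(y)=\tfrac14-\chi(u)^2,\qquad
\chi(u)\triangleq\tfrac12-\tfrac12((1-u)^+)^2 .
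\end{equation}
The function $\chi$ is nondecreasing, with $0\le\chi(u)\le\min(u,1/2)$. Thus, on $y\ge0$, the function $\mu$ is nondecreasing with $0\le\mu(y)\le y$, and $v$ is nonincreasing. Moreover, in the range of \eqref{eq:clip},
\[
\E\{\mathsf{z}^2-\mathsf{y}\mathsf{z}\mid\mathsf{y}=y\}=\tfrac14-(\gamma-1)(u-\chi(u))-u\chi(u)\ge\tfrac14-\gamma u .
\]
This conditional mean is even in $y$ and equals $1/4$ for $|y|\le\gamma-1$, so \eqref{eq:overload} implies $\E\{\mathsf{y}\mathsf{z}\}\le\E\{\mathsf{z}^2\}$, as announced.

By Parseval's identity for Hermite expansions,
\[
\beta(a)\triangleq c_1(a)-\sum_p\tau_pc_p(a)=\E\{\mu(a\g)Q(\g)\},\qquad
Q(x)\triangleq\frac{\E\{\mathsf{z}^2\}\,x-c_1\mu(\alpha x)}{\nu c_1^2}.
\]
For $x\ge0$, we have $c_1\mu(\alpha x)\le c_1\alpha x=\E\{\mathsf{y}\mathsf{z}\}x\le\E\{\mathsf{z}^2\}x$. The odd function $Q$ is therefore nonnegative on $x\ge0$, and $\beta$ is nonnegative and nondecreasing. For $\alpha_k\le\alpha$, it follows that $\beta(\alpha_k)\le\beta(\alpha)=\psi\bar v^{1/2}$, while $\bar v(\alpha_k)\ge\bar v>0$. So \eqref{eq:cert} holds with $\psi_k=\beta(\alpha_k)/\bar v(\alpha_k)^{1/2}\in[0,\psi]$.

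Finally, we insert \eqref{eq:cert} into $\mat{T}=\mat{G}\Lam_1\Hb$. Since $\int_\B\|\Hb\|_{\mathrm F}^2\dd f=K$, the Cauchy--Schwarz inequality gives $\int_\B\|\mat{G}\Lam_0\diag(\psi_k)\Hb\|_*\dd f\le\psi\sqrt{\rho E_0}$. Applying Lemma~\ref{lem:key} to each filter $\mat{G}\Lam_p$, we obtain
\[
\int_\B\|\mat{T}\|_*\dd f\le\psi\sqrt{\rho E_0}+\sum_p|\tau_p|\sqrt{\rho E_p}\le\sqrt{\frac{\rho}{\nu}}\Big(E_0+\sum_pE_p\Big)^{1/2}.
\]
Together with \eqref{eq:split}, this proves \eqref{eq:noise}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:fixed}}\label{app:fixed}
We begin with a scalar identity. Let $\sigma\ge0$ be square integrable and not identically zero on a space of total measure $\rho$, and let $\rho\lambda=\nu\int(\sigma-\lambda)^+$. Then
\begin{equation}\label{eq:dual}
\max_{\xi\ge0}\Big\{\int\xi(2\sigma-\xi)-\frac\nu\rho\Big(\int\xi\Big)^2\Big\}
=\int\sigma(\sigma-\lambda)^+
=\min_{\lambda'\ge0}\Big\{\int\big((\sigma-\lambda')^+\big)^2+\frac{\rho\lambda'^2}{\nu}\Big\}.
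\end{equation}
Indeed, $\frac\nu\rho(\int\xi)^2\ge2\lambda'\int\xi-\rho\lambda'^2/\nu$ and $\xi(2\sigma-2\lambda'-\xi)\le((\sigma-\lambda')^+)^2$. Both are equalities for $\lambda'=\lambda$ and $\xi=(\sigma-\lambda)^+$, and this choice gives the middle expression.

For the lower bound, it suffices to consider finitely many taps. The operator $\mat{T}(f)$ has rank at most $K$. Let $\xi'_1(f)\ge\cdots\ge\xi'_K(f)$ be its singular values. Von Neumann's trace inequality gives
\[
\int_\B\|\Gb-\mat{T}\|_{\mathrm F}^2\dd f\ge P-\int_\B\sum_{i=1}^K\xi'_i(2\sigma_i-\xi'_i)\dd f .
\]
Proposition~\ref{prop:noise} and \eqref{eq:dual}, applied on $\B\times\{1,\ldots,K\}$, now show that the MSE is at least $W_\nu(K,\fs)$.

We prove the upper bound in a more general form, which is needed in Appendix~\ref{app:rate}. Singular vectors are chosen measurably in $f$.

\begin{lemma}\label{lem:ach}
For each $f\in(0,\fs/2)$, select any $K$ terms of a singular value decomposition of $\Gb(f)$, with singular values $\tilde\sigma_i(f)$ and vectors $\mat{U}(f),\mat{V}(f)$. Let $\xi_i\ge0$ be square integrable, not all zero, and zero wherever $\tilde\sigma_i=0$. Extend $\tilde\sigma_i$ and $\xi_i$ evenly to $\B$, and define $A$ and $\varepsilon$ by \eqref{eq:eps}. Then \eqref{eq:filters} defines an admissible filter and a linear recovery, and
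\[
\limsup_{\omega\to\infty}\E\{\|\tilde{\matr{s}}-\hat{\matr{s}}\|^2\}\le P-\int_\B\sum_{i=1}^K\xi_i(2\tilde\sigma_i-\xi_i)\dd f+\frac{\nu A^2}{K\fs}(1+\vartheta\varepsilon).
\]
\end{lemma}
\begin{IEEEproof}
If a singular value is positive, the $m$th block of its right singular vector lies in the range of $\mat{L}(f_m)$. Hence, the $m$th block $\Hb_m(f)$ of \eqref{eq:filters} is realized by $\mat{H}(f_m)=\alpha\Hb_m(f)\mat{L}^\dagger(f_m)$, where $\dagger$ denotes the pseudo-inverse. Conjugate symmetry defines $\mat{H}$ and $\mat{G}$ at the remaining frequencies. For $0<f<\fs/2$, we have
\[
\mat{S}=\tfrac KA\mat{\Theta}\mat{\Xi}\mat{\Theta}^H,\qquad
c_1\mat{G}\Hb=\mat{U}\mat{\Xi}\mat{V}^H,\qquad
\mat{G}^H\mat{G}=\frac{A^2}{c_1^2K^2}\mat{S}.
\]
All entries of $\mat{\Theta}$ have modulus $K^{-1/2}$, so every diagonal entry of $\mat{S}$ equals $\sum_i\xi_i/A$. Thus $R_{kk}[l]=r[l]$ and $\alpha_k=\alpha$.

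The function $\mat{S}$ is square integrable. So is $\mat{S}_{\matr{e}}$, because its Fourier coefficients at $l\neq0$ are bounded entrywise by $\nu c_1^2|\mat{R}[l]|$. Consequently, $\int_\B\tr(\mat{G}(c_1^2\mat{S}+\mat{S}_{\matr{e}})\mat{G}^H)\dd f<\infty$. Trigonometric polynomials are dense in the corresponding weighted space, so $\mat{G}$ defines a linear recovery, and \eqref{eq:split} extends to it by continuity.

The first term of \eqref{eq:split} equals $P-\int_\B\sum_i\xi_i(2\tilde\sigma_i-\xi_i)\dd f$. By Parseval's identity and $|R_{kk'}[l]|\le1$, the second term is
\begin{align*}
\frac{A^2}{c_1^2K^2}\int_\B\tr(\mat{S}\mat{S}_{\matr{e}})\dd f
&=\frac{A^2\Ts}{c_1^2K^2}\Big(K\bar v+\sum_pc_p^2\sum_{k,k',l}R_{kk'}[l]^{p+1}\Big)\\
&\le\frac{\nu A^2}{K\fs}\Big(1+\vartheta\varepsilon+\frac{\vartheta}{K}\sum_{k\ne k'}\sum_lR_{kk'}[l]^4\Big).
\end{align*}
It remains to show that the last sum vanishes as $\omega\to\infty$. Let $\mat{S}^0$ be the PSD for $\omega=0$. For $k\ne k'$,
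\[
R_{kk'}[l]=2\,\mathrm{Re}\int_0^{\fs/2}S^0_{kk'}(f)\,e^{j\omega(k-k')f^2+j2\pi fl\Ts}\dd f .
\]
The second derivative of the phase has modulus at least $2\omega$. By van der Corput's lemma \cite[Ch.~VIII]{Stein93}, the integral of the exponential over any interval is $O(\omega^{-1/2})$, uniformly in $l$. Approximating $S^0_{kk'}$ in $L^1$ by step functions gives $\sup_l|R_{kk'}[l]|\to0$. Since $\sum_lR_{kk'}[l]^2=\fs\int_\B|S^0_{kk'}|^2\dd f$ is finite and independent of $\omega$, we conclude that $\sum_lR_{kk'}[l]^4\to0$.
\end{IEEEproof}

\smallskip
For $\tilde\sigma_i=\sigma_i$ and $\xi_i=(\sigma_i-\lambda)^+$, \eqref{eq:level} gives $\nu A^2/(K\fs)=\lambda A$. The bound of Lemma~\ref{lem:ach} then equals $W_\nu(K,\fs)+\vartheta\varepsilon\lambda A$. Finally, $W_\nu(K,\fs)\ge\int_\B\sum_{i\le K}\sigma_i\min(\sigma_i,\lambda)\dd f\ge\lambda A$, which proves \eqref{eq:main}.\hfill\IEEEQED

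\section{Proof of Theorem~\ref{th:rate}}\label{app:rate}
For the task process, the singular values of $\Gb(f)$ are the numbers $\varsigma(f_m,n)$. Selecting $K$ of them for each $f\in\B$ selects a subset of $\Omega$ of measure $K\fs$. Hence, for all $\lambda'\ge0$,
\[
\int_\B\sum_{i=1}^K\big((\sigma_i-\lambda')^+\big)^2\dd f\le\int_0^{K\fs}\big((\sigma_*-\lambda')^+\big)^2\dd u .
\]
The minimum in \eqref{eq:dual} then gives $W_\nu(K,\fs)\ge D_\nu(K\fs)$. The maximum in \eqref{eq:dual} shows that $D_\nu(\rho)$ is nonincreasing in $\rho$ and nondecreasing in $\nu$. By Theorem~\ref{th:fixed}, $\mathrm{MSE}^{\mathrm o}(K,\fs)\ge D_\nu(\rho)$ whenever $K\fs\le\rho$.

For achievability, choose a subset of $\Omega$ of measure $\rho$, symmetric in $f$, on which $\varsigma$ is largest. Let $\xi^*$ equal $(\varsigma-\lambda)^+$ on this set and zero elsewhere, with $\lambda$ from \eqref{eq:D}. With norms taken over $\Omega$, \eqref{eq:dual} gives
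\begin{equation}\label{eq:Dvar}
D_\nu(\rho)=\|\varsigma-\xi^*\|_2^2+\frac\nu\rho\|\xi^*\|_1^2 .
\end{equation}
Fix $0<\delta<\|\xi^*\|_1$. There is an even nonnegative step function $\tilde\xi$, with finitely many steps and support of measure less than $\rho$, whose distance from $\xi^*$ is less than $\delta$ in both $L^1$ and $L^2$. For all large $K$, we can move its breakpoints to multiples of $\fs=\rho/K$ and retain these properties. The aliases of a frequency visit each cell of this grid once. Therefore, the collection of values $\tilde\xi(f_m,n)$ does not depend on $f$, fewer than $K$ of them are nonzero, and their sum is $\|\tilde\xi\|_1/\fs$.

Let $\xi$ equal $\tilde\xi$ where $\varsigma>0$ and zero elsewhere. It is also within $\delta$ of $\xi^*$ in both norms. We apply Lemma~\ref{lem:ach} with the nonzero values $\xi(f_m,n)$, padded with zeros, as the $\xi_i(f)$. Then $A=\|\xi\|_1$ and $\sum_i\xi_i(f)\le\|\tilde\xi\|_1/\fs$, so Parseval's identity gives
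\[
\varepsilon\le\sum_{l\ne0}r[l]^2=\frac{\fs}{A^2}\int_\B\Big(\sum_i\xi_i\Big)^2\dd f-1\le\frac{\|\tilde\xi\|_1}{\|\xi\|_1}-1\le\frac{2\delta}{\|\xi^*\|_1-\delta}.
\]
The lemma yields $\mathrm{MSE}^{\mathrm o}(K,\rho/K)\le\|\varsigma-\xi\|_2^2+\frac\nu\rho\|\xi\|_1^2(1+\varepsilon)$ for all large $K$. Letting $\delta\to0$ and using \eqref{eq:Dvar} proves \eqref{eq:rho}.

To optimize the quantizer, note that $\nu/(1+\nu)=\min_c\E\{(\g-c\mathsf{z})^2\}$. Since $c\mathsf{z}$ takes at most $2^b$ values, this is at least $d_b$, and so $\nu\ge\nu_b$. The optimal $2^b$-level quantizer for a Gaussian variable is unique \cite{Tru82} and hence odd. With $\alpha=1$ and no dither, it gives $\nu=\nu_b$. This proves \eqref{eq:DR} with an infimum over $b$. The infimum is attained, because $D_{\nu_1}(R)<P$, while $D_{\nu_b}(R/b)\ge P-\int_0^{R/b}\sigma_*^2\dd u\to P$ as $b\to\infty$.\hfill\IEEEQED

\section{Proof of Corollaries~\ref{cor:decor} and \ref{cor:onebit}}\label{app:cor}
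Inserting $\xi=\sigma/(1+\nu)$ into \eqref{eq:dual} and using $(\int\sigma)^2\le\rho\int\sigma^2$ gives
\begin{equation}\label{eq:cs}
\int\sigma(\sigma-\lambda)^+\ge\frac1{1+\nu}\int\sigma^2 .
\end{equation}
The inequality is strict unless $\sigma$ is constant. For constant $\sigma$, we have $\sigma-\lambda=\sigma/(1+\nu)$, and equality holds. This proves Corollary~\ref{cor:decor}.

Since $1/(1+\nu_1)=2/\pi$, \eqref{eq:cs} also gives
\begin{equation}\label{eq:onebit}
D_{\nu_1}(R)\le P-\frac2\pi\int_0^R\sigma_*^2\dd u=P-\frac2\pi\sigma_{\max}^2R+o(R).
\end{equation}
For all $b\ge2$, \eqref{eq:D} implies $D_{\nu_b}(R/b)\ge P-\sigma_{\max}^2R/2$. Corollary~\ref{cor:onebit} follows because $2/\pi>1/2$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{th:low}}\label{app:low}
The claims about comparators follow from Theorem~\ref{th:rate} and \eqref{eq:onebit} once \eqref{eq:low} is proved. We first treat finitely many comparisons.

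\begin{lemma}\label{lem:bits}
Let $\matr{u}$ be a standard Gaussian vector. Let $\mathsf{b}_1,\ldots,\mathsf{b}_n$ indicate whether $\matr{u}$ lies in certain halfspaces, each of which may depend on the preceding bits. Then $\E\{\|\E\{\matr{u}\mid\mathsf{b}_1,\ldots,\mathsf{b}_n\}\|^2\}\le2n/\pi$.
\end{lemma}
\begin{IEEEproof}
The successive conditional means form a martingale, so it suffices to bound the second moment of each increment by $2/\pi$. Condition on an outcome of $\mathsf{b}_1,\ldots,\mathsf{b}_{i-1}$ with positive probability. Then $\matr{u}$ is a Gaussian vector restricted to a convex set. Let $\pi_i$ be the conditional probability that $\mathsf{b}_i=1$. If $\pi_i\in\{0,1\}$, the increment is zero. Otherwise, its conditional second moment is
\[
\frac{\|\Cov(\matr{u},\mathsf{b}_i)\|^2}{\pi_i(1-\pi_i)} .
\]

Let $\mathsf{v}$ be the component of $\matr{u}$ along any unit vector. Marginals of log-concave functions are log-concave \cite{Pre73}, so the conditional density of $\mathsf{v}$ is $\phi$ times a log-concave function. By Caffarelli's contraction theorem \cite{Caf00}, such a variable has the law of $\Psi(\g)$ for an increasing $1$-Lipschitz function $\Psi$. Choose $t$ with $\Pr\{\g>t\}=\pi_i$. Among events of probability $\pi_i$, the upper tail of $\mathsf{v}$ has the largest covariance with $\mathsf{v}$. Since $x-\Psi(x)$ is nondecreasing,
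\[
\Cov(\mathsf{v},\mathsf{b}_i)\le\Cov(\Psi(\g),1_{\{\g>t\}})\le\Cov(\g,1_{\{\g>t\}})=\phi(t).
\]
Thus $\|\Cov(\matr{u},\mathsf{b}_i)\|\le\phi(t)$. Comparing the Gaussian measure of a square with that of its circumscribed disc gives
\[
4\pi_i(1-\pi_i)=1-\Pr\{|\g|\le|t|\}^2\ge e^{-t^2}=2\pi\phi(t)^2,
\]
and the bound $2/\pi$ follows.
\end{IEEEproof}

\smallskip
Let $\tilde{\matr{s}}_i$ be the task process on the $i$th sampling period. Let $\mathcal{Z}_I$ consist of the ADC outputs and the dither values with time indices in $I$, and set $\mathcal{G}_J=\E\{\|\E\{\tilde{\matr{s}}_0\mid\mathcal{Z}_{[-J,J]}\}\|^2\}$. By martingale convergence, every estimate has an MSE of at least $P-\lim_J\mathcal{G}_J$.

Take $I=[-J,n-1+J]$. The samples $\mathsf{y}_k[i]$, $i\in I$, span a finite-dimensional Gaussian space. Let $\matr{u}$ be an orthonormal basis of it, and write $\E\{(\tilde{\matr{s}}_0,\ldots,\tilde{\matr{s}}_{n-1})\mid\matr{u}\}=\mat{M}\matr{u}$. The PSD of $\tilde{\matr{s}}(t)$ is bounded by $\sigma_{\max}^2\mat{I}$. With the normalization $1/\Ts$ of our norm, the covariance operator of $(\tilde{\matr{s}}_0,\ldots,\tilde{\matr{s}}_{n-1})$ therefore has norm at most $\fs\sigma_{\max}^2$. It dominates the covariance of $\mat{M}\matr{u}$, so the squared operator norm of $\mat{M}$ is at most $\fs\sigma_{\max}^2$.

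Given the dither, a binary search determines each output of the $k$th ADC by $b_k$ comparisons of a linear function of $\matr{u}$ with a threshold. Stationarity and Lemma~\ref{lem:bits} now give
\[
n\mathcal{G}_J\le\sum_{i=0}^{n-1}\E\{\|\E\{\tilde{\matr{s}}_i\mid\mathcal{Z}_I\}\|^2\}
=\E\{\|\mat{M}\,\E\{\matr{u}\mid\mathcal{Z}_I\}\|^2\}
\le\fs\sigma_{\max}^2\,\frac2\pi(n+2J)\sum_kb_k .
\]
Dividing by $n$, and letting first $n$ and then $J$ tend to infinity, proves \eqref{eq:low}.\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:gains}}\label{app:gains}
In part i), the Nyquist samples are independent copies of $\g$. It suffices to recover each of them and to interpolate ideally. With $\Delta=1$ and $B=2^{b-1}-1\ge1$, the quantizer is
\[
q(y)=\sign(y)\big(\tfrac12+\min(\lfloor|y|\rfloor,B)\big)
\]
outside its thresholds. Let $J=K-1\geq 2$ and $a=3\sqrt{\ln J}/J$. Feed $\g/(ia)$ to the $i$th ADC for $i=1,\ldots,J$, and feed $\g$ with a very small gain to the last one. The last output approximates $\frac12\sign(\g)$ arbitrarily well in mean square. A linear recovery can therefore approximate
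\[
\hat\g=\frac{a\sign(\g)}{C}\sum_{i=1}^J\min\Big(\Big\lfloor\frac{|\g|}{ia}\Big\rfloor,B\Big)
=\frac{a\sign(\g)}{C}\sum_{k=1}^B\min\Big(\Big\lfloor\frac{|\g|}{ka}\Big\rfloor,J\Big),\qquad C=\sum_{k=1}^B\frac1k .
\]
The two sums agree because both count the pairs $(i,k)$ with $i\le J$, $k\le B$, and $ika\le|\g|$. The second form shows that $|\g-\hat\g|\le Ba$ if $|\g|\le Ja$, and that $|\g-\hat\g|\le|\g|$ always. Hence,
\[
\E\{(\g-\hat\g)^2\}\le B^2a^2+\E\{\g^21_{\{|\g|>3\sqrt{\ln J}\}}\}=O(K^{-2}\ln K).
\]
The value of $W_\nu$ follows directly from \eqref{eq:level} and \eqref{eq:W}.

For part ii), choose $b_0\ge2$ so that a uniform $b_0$-bit quantizer with a suitable step has an MSE below $\delta/2$ for $\g$. Let $R=2b_0$. For $n\in\mathbb{N}$, let $\tilde{\mathsf{s}}(t)=\mathsf{x}(t)$ have PSD $n^{5/2}$ for $|f|<\frac1{2n}$, PSD $1$ for $\frac1{2n}<|f|<\frac{n+1}{2n}$, and PSD zero elsewhere. The strong band has power $n^{3/2}$, and the weak band has measure and power $1$.

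Take $\fs=1/n$. Each subband $\frac{i}{2n}<|f|<\frac{i+1}{2n}$, $0\le i\le n$, is sampled without aliasing and yields independent samples. We give each of the $n$ weak subbands one ADC, and convert the strong band with $n$ ADCs as in part i). The bit rate is $2n\fs b_0=R$, and the MSE is at most $\delta/2+O(n^{-1/2}\ln n)$.

On the other hand, consider \eqref{eq:Dvar} with $\nu=\nu_b$ and $\rho=R/b$. Since $\xi^*$ has support of measure at most $\rho$, the weak band contributes at least $1-\rho$. If $x$ is the mean of $\xi^*$ over the strong band, then \eqref{eq:Dvar} is also at least $(n^{5/4}-x)^2/n+\nu_bx^2/(\rho n^2)$. Minimizing over $x$ gives
\[
D_{\nu_b}(R/b)\ge\max\Big\{1-\frac Rb,\ \frac{n^{3/2}\nu_b}{\nu_b+nR/b}\Big\}.
\]
The first term is close to $1$ for large $b$, uniformly in $n$, and the second tends to infinity with $n$ for each fixed $b$. Thus $\liminf_{n\to\infty}D^{\mathrm o}(R)\ge1$, and the claim holds for large $n$.\hfill\IEEEQED

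\end{document}
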